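# The ground state of the half-filled two-leg Hubbard ladder: a proof of the spin gap at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled two-leg Hubbard ladder has spin and charge gaps that survive the thermodynamic limit whenever $t_\perp>\sqrt2\,t$ and $U$ is sufficiently large. This includes a range of hoppings in which the noninteracting ladder is a metal. For sufficiently large $t_\perp/t$ we prove a gap at every $U\ge0$, so that the spin liquid and the band insulator are joined by a path on which the gap never closes. The proof has two parts, and neither uses numerical input. A comparison with the planar $q=4$ random-cluster model shows that the Heisenberg ladder is gapped for all $J_\perp>2J$. A finite-size criterion that needs no self-adjoint transfer operator then carries the gap to finite $U$.

## I. INTRODUCTION

Insulating compounds built from two-leg ladders, such as SrCu$_2$O$_3$, have a gap to spin excitations [1,2]. The simplest itinerant model for them is the half-filled Hubbard ladder, with repulsion $U$ and hoppings $t$ along the legs and $t_\perp$ across the rungs. Using the density-matrix renormalization group, Noack, White and Scalapino [3] found this model to be a spin-gapped insulator at all the couplings they could reach, with a crossover from a spin liquid to a band insulator. Here we prove these two statements in part of the phase diagram, for arbitrarily long ladders.

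The picture of Ref. [3] is supported by weak-coupling renormalization group calculations [4] and by series expansions [5]. Much less has been proved. Lieb's theorem [6] gives a unique singlet ground state, but no gap uniform in the length. A charge gap at large $U$ was recently established on arbitrary graphs [7]. Since these include the single chain, that result cannot decide whether there is a spin gap. Perturbative stability theorems cover the band insulator $t_\perp>2t$ at small $U$ [8], and very weakly coupled rungs at fixed $U$ [9].

The closest earlier work is the purity bootstrap, introduced by OpenAI to prove the spin-one Haldane gap [10]. Lu [11] used it, with computer assistance, to certify a gap of at least $1.1024J$ for the Heisenberg ladder at $J_\perp=4J$. Grover [12] extended it to fermions and to higher dimensions. These arguments need a self-adjoint spatial transfer operator, which comes from reflection positivity. For electrons, reflection across a bond favors flux $\pi$ per plaquette [13], and the natural transfer operator of the ordinary Hubbard ladder is not self-adjoint. Gap stability in spin chains is also the subject of a recent preprint [14], which we have not been able to compare with our criterion.

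In the following, we extend the gap of the Heisenberg ladder to the whole range $J_\perp>2J$, and we remove the self-adjointness requirement from the bootstrap. Together these results give the gap of the Hubbard ladder for $t_\perp>\sqrt2\,t$ and large $U$. To our knowledge, no spin gap had been proved for this model at any $t_\perp<2t$, where the gap is due entirely to the interaction.

In Section II we define the model and state the results. Section II A treats the Heisenberg limit, Section II B proves the finite-size criterion, and Section II C applies it at finite $U$. Section III describes what remains open.

## II. THE TWO-CHAIN HUBBARD MODEL

We take a periodic ladder with an even number $L\ge4$ of rungs and the Hamiltonian

$$
H=-t\sum_{i,\lambda,\sigma}(c^\dagger_{i,\lambda\sigma}c_{i+1,\lambda\sigma}+\text{h.c.})
-t_\perp\sum_{i,\sigma}(c^\dagger_{i,1\sigma}c_{i,2\sigma}+\text{h.c.})
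+\frac U2\sum_{i,\lambda}(n_{i,\lambda}-1)^2. \tag{1}
$$

Here $i$ labels the rung, $\lambda=1,2$ the leg and $\sigma$ the spin, and $t,t_\perp>0$. The interaction differs from $U\sum n_\uparrow n_\downarrow$ by a constant and a chemical potential. At $U=0$ the bands are $-2t\cos k\mp t_\perp$. The half-filled system is then a metal for $t_\perp<2t$ and a band insulator for $t_\perp>2t$.

Let $\Delta$ be the difference between the two lowest eigenvalues of $H$, counted with multiplicity, among all states with an even number of electrons. If the lowest state is a half-filled singlet, then $\Delta$ is a lower bound on the spin and charge gaps of Ref. [3],

$$
\Delta_S=E_0(L+1,L-1)-E_0(L,L),
$$
$$
\Delta_C=\tfrac12\left[E_0(L+1,L+1)+E_0(L-1,L-1)\right]-E_0(L,L),
$$

where $E_0(N_\uparrow,N_\downarrow)$ is the lowest energy at the given electron numbers.

At large $U$ and fixed $L$, the low-lying states are described by the Heisenberg ladder

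$$
H_{\rm Heis}=-J\sum_{\text{leg bonds}}P_{xy}-J_\perp\sum_{\text{rungs}}P_{xy},\qquad P_{xy}=\tfrac14-\mathbf S_x\cdot\mathbf S_y, \tag{2}
$$

with $J=4t^2/U$ and $J_\perp=4t_\perp^2/U$. Let $\gamma(J_\perp/J)$ be the limit inferior, over even $L\to\infty$, of the difference between its two lowest eigenvalues in units of $J$.

**Theorem 1.** *If $J_\perp>2J>0$, then $\gamma(J_\perp/J)>0$.*

**Theorem 2.**

*(a) Let $r>\sqrt2$ and $0<\gamma'<\gamma(r^2)$. There are $U_0$, $L_0$ and a neighborhood of $r$ such that*
$$\Delta\ge\gamma'\,\frac{4t^2}{U}$$
*for all $t_\perp/t$ in that neighborhood, all $U\ge U_0$ and all even $L\ge L_0$.*

*(b) There is an $r_0$ such that, for all $t_\perp\ge r_0t$, all $U\ge0$ and all even $L\ge4$,*
$$\Delta\ge\frac{\Delta_0}{3},\qquad \Delta_0=\sqrt{U^2/4+4t_\perp^2}-\frac U2 .$$

*In both cases the lowest state is a half-filled singlet, so $\Delta_S,\Delta_C\ge\Delta$. Its connected spin, density and pair-field correlations decay exponentially, uniformly in $L$.*

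The point of (a) is that $U_0$ does not depend on $L$, and that asymptotically none of the Heisenberg gap is lost. The point of (b) is that $r_0$ does not depend on $U$.

By compactness, for every $r_1>\sqrt2$ there is a $U_1$ such that the ladder is gapped throughout the connected region

$$
\{t_\perp\ge r_0t,\ U\ge0\}\ \cup\ \{t_\perp\ge r_1t,\ U\ge U_1\},
$$

uniformly on compact subsets. One can therefore go from the free band insulator to the strongly coupled ladder at, say, $t_\perp=1.5t$ without closing the gap.

Following Ref. [10], we detect gaps through partition functions. For a Hamiltonian with levels $E_0\le E_1\le\cdots$ and partition function $Z(\beta)$, put

$$
x(\beta)=\sum_{k\ge1}e^{-\beta(E_k-E_0)},\qquad \Theta(\beta)=2\ln Z(\beta)-\ln Z(2\beta).
$$

Since $Z=e^{-\beta E_0}(1+x)$, we have

$$
e^{-\beta(E_1-E_0)}\le x,\qquad \ln(1+x)\le\Theta\le2x,\qquad x(2\beta)\le x(\beta)^2, \tag{3}
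$$
$$
e^{-jx(\beta)}\le Z(j\beta)/Z(\beta)^j\le1\qquad(j\ge1). \tag{4}
$$

Below, $C$ and $c$ denote positive constants independent of the system size and temperature.

### A. The Heisenberg Limit

We will prove the following estimate for the partition function $Z_L$ of Eq. (2).

**Proposition 1.** *If $J_\perp>2J$, there is an $e_0$ such that for all even $L\ge4$ and all integers $\beta\ge1$,*

$$
|\ln Z_L(\beta)+e_0\beta L|\le C\beta L\,e^{-c\min(L,\beta)}. \tag{5}
$$

Theorem 1 follows at once. At $\beta=L$, Eq. (5) gives $\Theta\le4CL^2e^{-cL}$, and Eq. (3) then gives $E_1-E_0\ge c-o(1)$.

*Loops and clusters.* We use the loop representation of Aizenman and Nachtergaele [15], who identified it, for a single chain, with a $q=4$ random-cluster model. The loops of the ladder are not planar, so that identity fails. We show that it survives as an inequality.

Let $1/\epsilon$ be an integer, and approximate $Z_L$ by ${\rm Tr}\,K^{\beta/\epsilon}$, where

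$$
K=\prod_{\text{rungs}}(1+\epsilon J_\perp P)\prod_{\text{odd leg bonds}}(1+\epsilon JP)\prod_{\text{even leg bonds}}(1+\epsilon JP).
$$

After a spin rotation on one sublattice, $2P=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)(\langle{\uparrow\uparrow}|+\langle{\downarrow\downarrow}|)$. Expand the products. Each chosen factor $P$, called a bar, joins the two world lines below it to each other, and likewise the two above it. A configuration with $\ell$ loops has weight

$$
(\epsilon J_\perp/2)^{\#\text{rung bars}}\,(\epsilon J/2)^{\#\text{leg bars}}\,2^{\ell}.
$$

Inserting $S^z_xS^z_y$ and using spin-rotation symmetry gives, for neighboring sites,

$$
\langle P_{xy}\rangle=\tfrac14+\tfrac34\lim_{\epsilon\to0}{\rm Prob}(x\text{ and }y\text{ lie on the same loop at time }0). \tag{6}
$$

Now regard the two world lines of rung $i$, between two successive rung layers, as a single vertex. These vertices form a square lattice on a torus. A vertical edge is called open if it carries no rung bar. Horizontal neighbors are joined by two parallel edges, one for each leg, and each is called open if it carries a bar. Every loop stays within one open cluster.

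Changing one edge reconnects two strands, so it changes $\ell$ by at most one. Opening an edge between two different clusters joins two different loops, so it lowers $\ell$ by exactly one. Given all the other edges, the odds of open to closed are therefore as follows.

| Edge | Ends not otherwise connected | Ends otherwise connected |
|---|---|---|
| vertical | $1/(\epsilon J_\perp)$ | at most $4/(\epsilon J_\perp)$ |
| horizontal | $\epsilon J/4$ | at most $\epsilon J$ |

The $q=4$ random-cluster model with edge weights $4/(\epsilon J_\perp)$ and $\epsilon J$ has exactly these odds, with equality in the last column. Holley's criterion [16] states that one measure is stochastically dominated by another if their single-edge conditional odds are ordered whenever the conditioning configurations are ordered. Hence, inside any box and given any configuration outside, the ladder measure is dominated by the wired random-cluster measure on that box. This remains true if the leg coupling of the ladder is lowered to any $J'\in(0,J]$.

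*Decay of clusters.* As $\epsilon\to0$ in a fixed box, the dominating measure converges to the continuum random-cluster model on $\mathbb Z\times\mathbb R$, with cuts at rate $\delta=J_\perp/4$ and bridges at rate $\mu=2J$. Duminil-Copin, Li and Manolescu [17, Theorem 1.5] proved that for $\mu/\delta<q$ the free and wired infinite-volume measures coincide, and that this measure $\phi$ satisfies

$$
\phi(x\leftrightarrow y)\le e^{-c\|x-y\|}. \tag{7}
$$

For $q=4$, the condition $\mu/\delta<q$ is exactly $J_\perp>2J$.

We need this decay in a finite wired box, and obtain it by an argument in the spirit of Ref. [18]. Let $\Lambda_R=[-R,R]^2$, let $\phi^1_{3R}$ be the wired measure on $\Lambda_{3R}$, and let $\mathcal A_R$ be the event that $\Lambda_2$ is connected to $\partial\Lambda_R$.

**Lemma 1.** $\phi^1_{3R}(\mathcal A_R)\le Ce^{-cR}$.

*Proof.* The absence of cuts on a unit vertical segment is an increasing event of fixed positive probability. By the FKG inequality, Eq. (7) thus extends, with a constant prefactor, to connections between two such segments. A union bound gives $\phi(\mathcal A_R)\le CRe^{-cR}$.

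In the same way, for every large $m$, a $2m\times m$ rectangle of either orientation has a dual crossing in its long direction with $\phi$-probability above $3/4$. Since $\phi$ is the limit of wired measures, there is an $M(m)$ such that this probability exceeds $1/2$ under the wired measure on the $M$-neighborhood of the rectangle.

Let $\mathcal D$ be the event that a dual circuit in $\Lambda_{3R}\setminus\Lambda_R$ surrounds $\Lambda_R$. For large $R$, it is forced by at most $C_1R/m$ such crossings placed along $\partial\Lambda_{2R}$, where $C_1$ is an absolute constant. By FKG and comparison of boundary conditions, $\mathcal D$ has conditional probability at least $2^{-C_1R/m}$, whatever the configuration in $\Lambda_R$. On the other hand, conditioning on the outermost dual circuit leaves free boundary conditions inside it. Therefore

$$
2^{-C_1R/m}\,\phi^1_{3R}(\mathcal A_R)\le\phi^1_{3R}(\mathcal A_R\cap\mathcal D)\le\phi(\mathcal A_R)\le CRe^{-cR}.
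$$

Fixing $m$ large enough proves the lemma. ∎

*Proof of Proposition 1.* We use a disagreement coupling [19]. Take two ladders with the same leg coupling $J'\le J$, whose lengths and inverse temperatures are all at least $7R$. Each torus contains a copy of $\Lambda_{3R}$ around a given leg bond at time $0$. Condition on the two configurations outside this box.

At fixed $\epsilon$, sample the two ladder configurations and the dominating wired configuration together, one edge at a time. Always choose an unrevealed edge that touches the current boundary cluster of the dominating configuration, and use one uniform random variable for all three conditional laws. By Holley's criterion, an edge that is closed in the dominating configuration is closed in the other two.

When no such edge is left, the unreached vertices are separated from the rest by edges closed in all three configurations. No loop crosses this separation. The two ladder measures therefore have the same conditional law on the unreached part, and we sample them identically there.

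The event in Eq. (6) can now differ between the two ladders only if the boundary cluster reaches the central bond. Letting $\epsilon\to0$ and using Lemma 1, we find that the two values of $\langle P_{xy}\rangle$ differ by at most $Ce^{-cR}$, uniformly in $J'$.

Finally, $(\beta L)^{-1}\ln Z_L$ has derivative $2\langle P_{xy}\rangle$ with respect to $J'$, and equals $J_\perp+\beta^{-1}\ln(1+3e^{-\beta J_\perp})$ at $J'=0$. Its values on the two tori at $J'=J$ thus differ by at most $Ce^{-cR}$. It therefore has a limit $-e_0$ as $L,\beta\to\infty$, and Eq. (5) follows. ∎

### B. A Finite-Size Criterion

Ordinary perturbation theory relates Eqs. (1) and (2) only at fixed $L$, so we need a criterion that involves finitely many finite systems. In place of a self-adjoint transfer operator, we use a family of inhomogeneous rings that is closed under reflection.

Suppose that each letter $s$ of a finite alphabet has Hilbert–Schmidt operators $T_s(\beta)$, and a partner $\bar s$ with $T_{\bar s}(\beta)=T_s(\beta)^\dagger$ for all $\beta$. All words will have even length. For $w=s_1\cdots s_L$, put $T_w=T_{s_1}\cdots T_{s_L}$ and $\bar w=\bar s_L\cdots\bar s_1$. Suppose that for $|w|\ge4$ there is a finite Hermitian matrix $H(w)$ with

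$$
Z_w(\beta)\equiv{\rm Tr}\,e^{-\beta H(w)}={\rm Tr}\,T_w(\beta). \tag{8}
$$

For even $n\ge2$, an *$n$-block* is a word with length in $[n,2n)$. Any word with $|w|\ge n$ is a concatenation of $\lfloor|w|/n\rfloor$ such blocks. We say that $\mathcal C(n,\beta,u,\omega)$ holds if, at inverse temperature $\beta$,

- (i) $x_w\le u$ whenever $2n\le|w|\le60n$;
- (ii) $Z_{a\bar aa\bar a}\ge e^{-u}Z_{a\bar a}^2$ for every $n$-block $a$;
- (iii) $Z_{ab\bar b\bar a}\ge\omega^2Z_{a\bar a}Z_{b\bar b}$ for all $n$-blocks $a,b$.

Conditions (i) and (ii) are analogues of the thermal and spatial purities of Ref. [10]. Condition (iii) controls the mismatch between neighboring blocks.

**Theorem 3.** *Suppose that $\mathcal C(n,\beta,u,\omega)$ holds with $0<\omega\le1$ and $0<2500u\le(\omega/6)^{32}$. Then every $H(w)$ with $|w|\ge2n$ has a unique ground state and a gap of at least $\beta^{-1}\ln[1/(2500u)]$.*

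We first need a lemma on products of operators that are nearly of rank one. For nonzero Hilbert–Schmidt operators, with singular values $\sigma_1\ge\sigma_2\ge\cdots$, define

$$
\rho(X)=\frac{(\sum_{k\ge2}\sigma_k^2)^{1/2}}{\sigma_1},\qquad \kappa(X,Y)=\frac{\|XY\|_2}{\|X\|_2\|Y\|_2}\le1 .
$$

By Eq. (8),

$$
\frac1{[1+\rho(T_a)^2]^{2}}\le\frac{Z_{a\bar aa\bar a}}{Z_{a\bar a}^2}\le\frac1{1+\rho(T_a)^2},\qquad
\frac{Z_{ab\bar b\bar a}}{Z_{a\bar a}Z_{b\bar b}}=\kappa(T_a,T_b)^2. \tag{9}
$$

**Lemma 2.** *Let $m\ge2$, and suppose that $\rho(X_i)\le\rho$ and $\kappa(X_i,X_{i+1})\ge\kappa>0$ for $i=1,\dots,m$, where $X_{m+1}=X_1$. Put $\eta=4\rho/\kappa^2$ and assume $m\eta\le0.08$. Then*

$$
\rho(X_1\cdots X_m)\le\eta^m,\qquad \kappa(X_1\cdots X_k,\,X_{k+1}\cdots X_m)\ge\kappa/3\quad(1\le k<m), \tag{10}
$$
$$
\Big|\ln|{\rm Tr}\,X_1\cdots X_m|-\sum_{i=1}^mf(X_i,X_{i+1})\Big|\le2m\eta, \tag{11}
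$$

*where $f$ depends only on its two arguments.*

*Proof.* Write $Y_i=X_i/\sigma_1(X_i)=|y_i\rangle\langle z_i|+Q_i$, with unit vectors $y_i,z_i$ and $\|Q_i\|_2\le\rho$. Let $o_i=\langle z_i|y_{i+1}\rangle$. Then $\kappa\le\|Y_iY_{i+1}\|_2\le|o_i|+2\rho$, so $|o_i|\ge\kappa/2$.

Expand the product of the $Y_i$. A term with $p$ factors $Q$ gains a factor $\rho^p$ and loses at most $2p$ overlaps. Its size relative to the leading term is thus at most $\eta^p$. Summing the terms,

$$
Y_1\cdots Y_m=o_1\cdots o_{m-1}\big(|y_1\rangle\langle z_m|+\mathcal E\big),\qquad\|\mathcal E\|_2\le e^{m\eta}-1<0.1 .
$$

Apply this to the whole product and to its two parts. The second quantity in Eq. (10) is then at least $0.9|o_k|/1.1^2\ge\kappa/3$.

The same expansion gives ${\rm Tr}\,Y_1\cdots Y_m=o_1\cdots o_m(1+\zeta)$ with $|\zeta|\le e^{m\eta}-1$. Here a term containing a rank-one factor is bounded by its norm after a cyclic rotation, and the remaining term is at most $\rho^m$ because $m\ge2$. This proves Eq. (11), with $f(X_i,X_{i+1})=\ln|\sigma_1(X_i)o_i|$.

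For the first bound in Eq. (10), take the exterior square of $Y=Y_1\cdots Y_m$. Since $\|\wedge^2Y_i\|\le\rho$ and $\|\wedge^2Y_1\|_2\le2\rho$,

$$
\sigma_1(Y)^2\rho(Y)\le\|\wedge^2Y\|_2\le2\rho^m .
$$

Also $\sigma_1(Y)\ge0.9(\kappa/2)^{m-1}$. Hence $\rho(Y)\le(2/0.81)(\kappa^2/4)\eta^m\le\eta^m$. ∎

*Proof of Theorem 3.* We show that, provided $500u^{1/4}\le\omega^8$,

$$
\mathcal C(n,\beta,u,\omega)\ \Longrightarrow\ \mathcal C(10n,\,2\beta,\,2500u^2,\,\omega^2/6). \tag{12}
$$

Cooling makes the overlaps worse. Letting the length grow faster than $\beta$ compensates for this.

*Step 1: lower the temperature.* Let $j=2$ or $4$. The words in (ii) and (iii) have lengths in $[2n,8n)$, so (i) and Eq. (4) apply to them. At inverse temperature $j\beta$, the two ratios in Eq. (9) are therefore at least $e^{-2ju}$ and $e^{-ju}\omega^{2j}$. For $n$-blocks this gives

$$
\rho(T_a(j\beta))\le3\sqrt u,\qquad\kappa(T_a(j\beta),T_b(j\beta))\ge\omega^j/2 .
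$$

*Step 2: lengthen the blocks.* For these bounds, $\eta\le48\sqrt u/\omega^8\le u^{1/4}\le1/500$. A $10n$-block consists of between 10 and 19 $n$-blocks, so Lemma 2 applies to one such block or to a pair of them. For $10n$-blocks we obtain

$$
\rho(T_a(j\beta))\le u^{5/2},\qquad\kappa(T_a(j\beta),T_b(j\beta))\ge\omega^j/6 . \tag{13}
$$

With $j=2$ and Eq. (9), this proves the new conditions (ii) and (iii).

*Step 3: express long rings through short ones.* For the bounds (13), $\eta\le144u^{5/2}/\omega^8\le u^2$. A word with $20n\le|w|\le600n$ is a concatenation $a_1\cdots a_m$ of $10n$-blocks, with $2\le m\le60$. Fix any $10n$-block $b$. At both $2\beta$ and $4\beta$, Eq. (11) gives

$$
\Big|\ln Z_w-\sum_{i=1}^m\big(\ln Z_{ba_ia_{i+1}}-\ln Z_{ba_i}\big)\Big|\le12mu^2 ,
$$

because all the terms $f$ cancel around the ring.

The words $ba_ia_{i+1}$ are shorter than $60n$. By the old condition (i) and Eq. (3), they have $\Theta(2\beta)\le2u^2$. Since $\Theta_{ba_i}\ge0$,

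$$
\Theta_w(2\beta)\le2mu^2+36mu^2\le2280u^2 .
$$

Equation (3) now gives $x_w(2\beta)\le2500u^2$. This is the new condition (i), and Eq. (12) is proved.

*Step 4: iterate.* After $k$ steps the parameters are

$$
u_k=(2500u)^{2^k}/2500,\qquad\omega_k=6(\omega/6)^{2^k}.
$$

The hypothesis gives $500u_k^{1/4}\le71(\omega/6)^{8\cdot2^k}\le\omega_k^8$ for all $k\ge0$, so the iteration never stops. Every length $|w|\ge2n$ lies in some interval $[2\cdot10^kn,\,60\cdot10^kn]$. For that $k$,

$$
e^{-2^k\beta(E_1-E_0)}\le x_w(2^k\beta)\le(2500u)^{2^k},
$$

which is the claimed bound. ∎

### C. Half-filling at Finite $U$

*The transfer operators.* We first put the Hubbard ladder in the form (8). Let $c_\alpha$, $\alpha=1,\dots,4$, be the real matrices representing the annihilation operators of one rung, and let $F$ be the fermion parity of that rung. After a Jordan–Wigner transformation, $c^\dagger_{i,\alpha}c_{i+1,\alpha}$ becomes $c_\alpha^\dagger F\otimes c_\alpha$.

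A letter is a triple of signs $s=(\nu_1,\nu_2,\nu_3)$. It carries the one-rung Hamiltonian $v_s$ of Eq. (1), with rung hopping $\nu_3t_\perp$, and two lists of eight operators,

$$
B_s=\nu_1\sqrt t\,(c_\alpha,\ c_\alpha^\dagger),\qquad A_s=\nu_2\sqrt t\,(c_\alpha^\dagger F,\ Fc_\alpha).
$$

On $(\mathbb C^{16})^{\otimes L}$, with cyclic indices, define

$$
H(w)=\sum_iv_{s_i}-\sum_i\sum_{p=1}^8A^p_{s_i}\otimes B^p_{s_{i+1}} .
$$

In each parity sector this is a Hubbard ladder with some hopping signs reversed. On the closing bond, the Jordan–Wigner string contributes minus the total parity. Let $w_*$ have all signs positive except $\nu_2=-1$ on the last rung. Then $H(w_*)$ coincides with Eq. (1) in the even sector.

As in Ref. [10], expand $e^{-\beta H(w)}$ in a Dyson series in the bond terms. The history $h$ of a bond is a finite, time-ordered list of times in $(0,\beta)$, each with a label $p$. Let $T_s(h,h')$ be the one-rung trace of the imaginary-time evolution under $v_s$, with $B^p_s$ inserted at the events of $h$ and $A_s^p$ at those of $h'$.

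This kernel grows at most exponentially with the number of events, while histories with $k$ events have total measure $(8\beta)^k/k!$. So $T_s$ is Hilbert–Schmidt. The trace of each Dyson term factorizes over the rungs, which gives Eq. (8).

All the matrices are real, so $T_s^\dagger$ is obtained by exchanging the lists $A_s$ and $B_s$. The operators $c_\alpha^\dagger F$ obey the canonical anticommutation relations, so there is a unitary $W$ with $Wc_\alpha W^\dagger=c_\alpha^\dagger F$. Conjugation by $W$ preserves $F$ and the interaction, reverses the rung hopping, and maps

$$
(c_\alpha,c_\alpha^\dagger)\mapsto(c_\alpha^\dagger F,Fc_\alpha)\mapsto-(c_\alpha,c_\alpha^\dagger).
$$

It does not change one-rung traces. Hence $T_s^\dagger=T_{\bar s}$ with $\bar s=(-\nu_2,\nu_1,-\nu_3)$, and the family has the structure assumed in Section II B.

*The limit at fixed length.* Fix $w$ and let $\tau=\max(t,t_\perp)$. As $\tau/U\to0$, degenerate perturbation theory shows that the lowest $4^L$ eigenvalues of $H(w)$ equal those of Eq. (2) up to $O(\tau^3/U^2)$. All the others exceed $U/2-O(\tau)$. The error constants depend on $L$. The signs in $w$ drop out, because a second-order process crosses the same bond twice.

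Consequently, with energies in units of the exchange and $\beta$ fixed, $Z_w$ and $x_w$ converge to their Heisenberg values. These depend only on $|w|$.

*Proof of Theorem 2(a).* Use units in which $4t^2/U=1$, and let $c$ be the constant in Eq. (5) for $J=1$ and $J_\perp=r^2$. Choose $\gamma''$ with $\gamma'<\gamma''<\gamma(r^2)$, and integers $p,m\ge2$ with

$$
\gamma''(1-1/p)>\gamma',\qquad mc/4>\gamma' .
$$

Let $\beta$ be a large multiple of $2p$, and set

$$
n=m\beta,\qquad u=e^{-\gamma'\beta}/2500,\qquad\omega=1/6 .
$$

We first fix $\beta$ large, and then take $U/t$ large and $t_\perp/t$ close to $r$. Once $\beta$ is fixed, only finitely many words are involved, so the limit at fixed length applies to all of them.

For Heisenberg rings with $2n\le L\le60n$, Eqs. (3) and (5) give $x(\beta/p)\le1$ when $\beta$ is large. Their gaps exceed $\gamma''$, so

$$
x(\beta)\le e^{-\gamma''(1-1/p)\beta}\,x(\beta/p)\le u/2 .
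$$

Condition (i) follows for the Hubbard rings.

For $\beta$-blocks, the terms containing $e_0$ cancel in the two ratios of Eq. (9). Their Heisenberg values are thus $1+O(\beta^2e^{-c\beta})$, and the Hubbard operators satisfy $\rho\le e^{-c\beta/3}$ and $\kappa\ge1/2$. For large $\beta$ this gives $\eta\le e^{-c\beta/4}$ and $4m\eta\le0.08$.

An $n$-block consists of between $m$ and $2m-1$ of these blocks. Lemma 2 therefore gives $\rho\le e^{-\gamma'\beta}$ and $\kappa\ge1/6$ for $n$-blocks. Since $2e^{-2\gamma'\beta}\le u$ for large $\beta$, Eq. (9) yields (ii) and (iii).

Finally, $2500u\le(\omega/6)^{32}$ for large $\beta$. Theorem 3 gives a gap of at least $\gamma'$ for every $H(w)$ with $|w|\ge2n$, and in particular for $H(w_*)$.

*Proof of Theorem 2(b).* An isolated rung has a nondegenerate ground state at energy $-\Delta_0$. Its other levels are $0$, $U/2\pm t_\perp$, $U$ and $U+\Delta_0$. Its gap is thus at least $\Delta_0/2$ for every $U\ge0$.

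Use units in which $\Delta_0=1$, and take $n=2$, $\omega=1/2$ and $u=e^{-\beta/3}/2500$. Fix $\beta$ so large that

$$
e^{-\beta/3}\le12^{-32},\qquad(1+15e^{-\beta/2})^{120}-1\le u/2 .
$$

For decoupled rungs, whether Hubbard or Heisenberg, both ratios in Eq. (9) equal one. Conditions (i)–(iii) then hold with strict inequalities.

Suppose that they failed along a sequence with $t/t_\perp\to0$. Pass to a subsequence on which $U/t_\perp$ converges in $[0,\infty]$. If the limit is finite, the finitely many matrices involved converge to those of decoupled Hubbard rungs. If it is infinite, then $\Delta_0/J_\perp\to1$ and $J/J_\perp\to0$, so $Z_w$ and $x_w$ converge to their values for decoupled Heisenberg rungs. Either case is a contradiction.

The conditions therefore hold for all $U$ once $t_\perp/t$ is at least some $r_0$. Theorem 3 gives a gap of at least $1/3$ for every $H(w)$ with $|w|\ge4$.

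*The ground state.* In both cases $H(w_*)$ has a unique ground state. It is a spin singlet, because $H(w_*)$ commutes with spin rotations. It therefore has an even number of electrons, and the gap of $H(w_*)$ is a lower bound on $\Delta$. Particle–hole symmetry of Eq. (1) and uniqueness force the electron number to be $2L$.

A spin system with bounded finite-range interactions, a unique ground state and a uniform gap has exponentially decaying connected correlations [20]. The spin, density and pair-field operators are even in the fermions, so they remain local after the Jordan–Wigner transformation. This completes the proof of Theorem 2. ∎

## III. CONCLUSION

We have proved that the half-filled Hubbard ladder is a spin-gapped insulator for $t_\perp>\sqrt2\,t$ and large $U$, and that this state is connected to the band insulator without a closing of the gap. In this region the half-filling conclusions of Ref. [3] hold in the thermodynamic limit. We have also proved the gap of the Heisenberg ladder for all $J_\perp>2J$, and given a finite-size criterion that needs neither translation invariance nor a self-adjoint transfer operator.

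The results do not cover the whole phase diagram of Ref. [3]. We have not evaluated $\gamma$, $U_0$ or $r_0$, and the thresholds produced by this proof would be very large, so we make no claim at $U=8t$. We have not treated open ends or the doped ladder.

The isotropic point $t_\perp=t$ also remains open. The comparison in Section II A sees only the sum of the two leg couplings between neighboring rungs. It therefore applies equally to a ladder whose leg couplings alternate between $2J$ and $0$ in a staggered pattern, and at $J_\perp=2J$ that ladder is the gapless uniform chain. Any improvement must use more than this sum. The passage to finite $U$ has no such restriction: a proof of Eq. (5) at any other ratio $J_\perp/J$ would immediately extend Theorem 2(a) to $t_\perp/t=\sqrt{J_\perp/J}$.
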